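# Twist and invariant curves in inverse magnetic billiards: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasiorek proved that the inverse magnetic billiard in a strong field is a twist map with an explicit generating function, and that it has invariant curves near the boundary in three regimes. We give short proofs of both theorems without computing the Jacobian matrix of the map. The first follows from two vector identities and one inscribed disc. For the second, one scalar equation covers all three regimes, and a rescaling reduces the problem to the ordinary twist theorem. The boundary need only be $C^5$ instead of $C^6$.

## 1. Results

Identify the plane with $\mathbb C$, and put $\langle a,b\rangle=\operatorname{Re}\bar ab$ and $a\wedge b=\operatorname{Im}\bar ab$. Let $\Omega$ be a bounded open convex set. Its boundary $\Gamma$ is $C^k$, $k\ge3$, has length $L$ and curvature $\kappa=1/\rho>0$, and is parametrized counterclockwise by arc length. A particle with continuous unit velocity moves straight inside $\Omega$. Outside $\Omega$ it moves counterclockwise on *Larmor circles* of radius $\mu$.

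Suppose the particle enters at $P_0$, travels a chord of length $\ell$, exits at $P_1$, follows an arc $\gamma$, and re-enters at $P_2$. Write $P_j=\Gamma(s_j)$. Its velocities on the chord and at $P_2$ are
$$v=e^{i\theta_0}\Gamma'(s_0)=e^{-i\theta_1}\Gamma'(s_1),\qquad w=e^{i\theta_2}\Gamma'(s_2),\qquad 0<\theta_j<\pi .$$
The return map is $T(s_0,\theta_0)=(s_2,\theta_2)$. Put $u_j=-\cos\theta_j$ and
$$G=-\ell-|\gamma|+\mathcal S/\mu ,$$
where $\mathcal S$ is the area of the part of the Larmor disc outside $\Omega$.

**Theorem A.** *Let $\mu<\rho_{\min}$. In the coordinates $(s,u)$, the map $T$ is an area-preserving $C^{k-1}$ diffeomorphism of the open annulus. It extends continuously by the identity to the boundary, and $\partial s_2/\partial u_0>0$. The pair $(s_0,s_2)$ gives coordinates ranging over $0<s_2-s_0<L$, and $G(s_0,s_2)$ is the generating function, unique up to a constant:*
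$$dG=u_2\,ds_2-u_0\,ds_0. \tag{1}$$

The second theorem concerns three cases.

| case | hypothesis | $\zeta$ | $M$ | $\lambda$ |
|---|---|---|---|---|
| 1 | $\mu<\rho_{\min}$ | $\theta$ | $L-2\pi\mu$ | $1$ |
| 2 | $\mu>\rho_{\max}$ | $\theta$ | $2\pi\mu-L$ | $-1$ |
| 3 | any $\mu>0$ | $\pi-\theta$ | $L+2\pi\mu$ | $-1$ |

Let $\mathcal D(\delta,\nu)$ be the set of real $\beta$ with $|q\beta-p|\ge\delta q^{-\nu}$ for all integers $p$ and $q\ge1$.

**Theorem B.** *Let $k\ge5$ and $1<\nu<k/2-1$. In each case there are $\epsilon,C>0$ with the following property. If $0<\omega<\epsilon$ and*
$$M/\omega\in\mathcal D(C\sqrt\omega,\nu), \tag{2}$$
*then $T$ has an invariant curve*
$$s=\xi+V(\xi),\qquad \zeta=\frac{\omega}{2\mu}+U(\xi),$$
*with $U,V\in C^1$, $U(\xi+M)=U(\xi)$ and $V(\xi+M)=V(\xi)+L-M$, on which $T$ acts by $\xi\mapsto\xi+\lambda\omega$. The curve is a graph over $s$, and on it $\zeta/\omega$ lies between two positive constants independent of $\omega$.*

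These are Theorems 1 and 3 of Gasiorek [G], where the latter assumes $k\ge6$. Theorem 2 of [G], on tables with a flat point, is independent of them and is not considered here.

**The Diophantine condition.** In [G] this condition is imposed on $\omega$ rather than on the rotation number $\omega/M$, and its constants are unspecified. Read literally, that statement is false (§5), so we use the precise form (2).

A number and its reciprocal are Diophantine with the same exponents. We use $M/\omega$ because a fixed class $\mathcal D(\delta,\nu)$ contains no number in $(0,\delta)$. For each fixed $\delta$, condition (2) holds for all small $\omega$ with $M/\omega\in\mathcal D(\delta,\nu)$. Since $\mathcal D(\delta,\nu)$ misses measure $O(\delta)$ of each unit interval, (2) excludes only measure $O(\epsilon^{3/2})$ from $(0,\epsilon)$. The bound on $\nu$ is that of the twist theorem for $C^{k-1}$ maps.

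### Previous proofs

Invariant curves near the boundary were found for ordinary billiards by Lazutkin [L], with less smoothness by Douady [D], and for magnetic billiards by Berglund and Kunz [BK]. The only proofs I know for inverse magnetic billiards are Gasiorek's, which follow [BK].

They begin by computing and multiplying the Jacobian matrices of the chord map and the arc map. The sign of the twist entry is deferred to the appendices of the thesis [G′]. The expansion at the boundary comes from adapting a two-equation implicit system of [BK] and applying l'Hôpital's rule to the Jacobian entries. A lemma of [BK] identifies the correct intersection point. Three changes of variables then give maps $(\varphi,r)\mapsto(\varphi\pm r,r)+O(r^2)$, for which [D] and [M] are cited. (For the theses [D] and [G′], I rely on the accounts in [BK] and [G].)

### What is new

- The generating function and the twist are the tangential and normal components of the same two identities, (3) below.
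- One inscribed disc gives both the sign of the twist and the fact that a Larmor circle crosses $\Gamma$ only twice.
- One scalar equation gives the boundary expansion for chords and arcs in all three cases (Lemma 3). This replaces the computations that precede the appeal to KAM theory in [G].
- That appeal is not immediate, because the $O(r^2)$ remainder is as large as the twist after rescaling. We prove the required step (Proposition 4), with no normal form and no loss of derivatives. This is why $C^5$ suffices.

Beyond calculus, Theorem A uses nothing. Theorem B uses only the classical theorem on perturbations of a fixed linear twist. Write $R(X,Z)=(X+1,Z)$.

**Twist theorem** (Moser, Rüssmann). *Let $r\ge4$ be an integer, $1<\nu<(r-1)/2$ and $d>0$. There is $c_0>0$ such that the following holds for all $\delta>0$. Let $H:\mathbb R\times[-2,2]\to\mathbb R^2$ commute with $R$ and be within $c_0\delta^2$ of $(X,Z)\mapsto(X+Z,Z)$ in $C^r$. Suppose that, in the quotient by $R$, every essential simple loop meets its image. Then for each $\beta\in[-1,1]\cap\mathcal D(\delta,\nu)$ there is a $C^1$ curve $K$, within $d$ of $t\mapsto(t,\beta)$ in $C^1$, such that*
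$$K(t+1)=RK(t),\qquad HK(t)=K(t+\beta).$$

See [M, pp. 52–53], and [R] for the range of $\nu$ and the bound $c_0\delta^2$. A formulation for $r\ge4$ is in [Be, Theorem 3.3.4 and the remarks after it].

## 2. Three lemmas

The first lemma is Blaschke's rolling theorem [Bl]. We include the proof.

**Lemma 1.** *A circle of radius $\mu$ tangent to $\Gamma$ at $P$ meets $\Gamma$ only at $P$ if its centre is on the outer normal, or if $\mu\notin[\rho_{\min},\rho_{\max}]$. If its centre is on the inner normal and $\mu<\rho_{\min}$, its closed disc lies in $\Omega\cup\{P\}$.*

*Proof.* In the outer case the tangent line separates the two curves. In the inner case let $f(\varphi)$ be the support function of $\Omega$ minus that of the disc, with $\varphi=0$ the outer normal at $P$. Then $f(0)=f'(0)=0$ and $f''+f=\rho-\mu$. Hence
$$f(\varphi)=\int_0^\varphi(\rho(\sigma)-\mu)\sin(\varphi-\sigma)\,d\sigma$$
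has the strict sign of $\rho-\mu$ for $0<|\varphi|\le\pi$. So one body contains the other, and their boundaries touch only at $P$. ∎

The second lemma is the classical first variation of the action (compare [BK, §4]).

**Lemma 2.** *Wherever the Larmor circle meets $\Gamma$ exactly twice, transversally, $T$ is $C^{k-1}$ and (1) holds, with $G$ regarded as a function of $(s_0,\theta_0)$.*

*Proof.* Smoothness follows from transversality. Write $v=e^{i\varphi}$ and $w=e^{i\psi}$, with $|\gamma|=\mu(\psi-\varphi)$. We have $P_1=P_0+\ell v$, and the Larmor centre is $Q=P_1+i\mu v=P_2+i\mu w$. Differentiating,
$$dP_1-dP_0=v\,d\ell+i\ell v\,d\varphi,\qquad dP_1-\mu v\,d\varphi=dQ=dP_2-\mu w\,d\psi. \tag{3}$$
The components along $v$ and $w$ give
$$u_0\,ds_0-u_2\,ds_2=\langle w,dP_2\rangle-\langle v,dP_0\rangle=d\ell+d|\gamma|+\langle w-v,dQ\rangle .$$
When the disc is translated, $\mathcal S$ changes by the flux through $\gamma$. The outer normal of $\gamma$ is $-ie^{i\sigma}$ for $\varphi\le\sigma\le\psi$, so
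$$d\mathcal S=\int_\varphi^\psi\langle-ie^{i\sigma},dQ\rangle\,\mu\,d\sigma=-\mu\langle w-v,dQ\rangle .$$
The last two formulas give (1). ∎

**Lemma 3.** *In each of the three cases, Lemma 2 applies for small $\zeta>0$. A lift of $T$ extends to a $C^{k-1}$ map of a strip $|\zeta|<\zeta_0$, with*
$$T(s,\zeta)=(s+a(s)\zeta,\ \zeta)+O(\zeta^2).$$
*Here $a=\dfrac{2}{\kappa(1-\mu\kappa)}$ in cases 1 and 2, and $a=\dfrac{-2}{\kappa(1+\mu\kappa)}$ in case 3. In particular $\lambda a>0$.*

*Proof.* Fix a number $c$ that is not a value of $\kappa$. The oriented circle of curvature $c$ (a line if $c=0$) through $\Gamma(s)$ with direction $v=e^{i\vartheta}\Gamma'(s)$ is
$$\{\Gamma(s)+z:\ 2\,v\wedge z=c|z|^2\}.$$
Its direction at $\Gamma(s)+z$ is $v+icz$. Write $\Gamma(s+h)-\Gamma(s)=hA$, where
$$A=\int_0^1\Gamma'(s+th)\,dt=\Gamma'(s)\bigl(1+\tfrac i2\kappa h+O(h^2)\bigr)$$
is $C^{k-1}$ in $(s,h)$. After division by $h$, the equation for an intersection with $\Gamma$ is
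$$0=2\,v\wedge A-ch|A|^2=(\kappa-c)h-2\vartheta+O(h^2+\vartheta^2).$$
By the implicit function theorem it has a unique small solution $h(s,\vartheta)$, of class $C^{k-1}$. At that intersection the angle from $\Gamma'$ to the circle is $\vartheta+ch-\kappa h+O(\vartheta^2)$. So passing to the nearby intersection is a $C^{k-1}$ map
$$I_c(s,\vartheta)=\Bigl(s+\frac{2\vartheta}{\kappa-c},\ -\vartheta\Bigr)+O(\vartheta^2). \tag{4}$$

In cases 1 and 2 take $\vartheta=\zeta$ and $c=1/\mu$. In case 3 reverse the orientations of the chord and the circle, so that $\vartheta=-\zeta$ and $c=-1/\mu$. By Lemma 1 and compactness, for small $\vartheta$ the Larmor circle meets $\Gamma$ only near $P_1$. It therefore meets $\Gamma$ only at the two points found above, both transversally. Thus $T=I_c\circ I_0$, which moves $s$ by $2\vartheta/\kappa-2\vartheta/(\kappa-c)+O(\vartheta^2)$. This is the stated formula. ∎

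## 3. Proof of Theorem A

**The inscribed disc.** For a given trajectory, choose axes with $P_1=0$ and $\Gamma'(s_1)=1$, so that $\varphi=-\theta_1$. Then $\Omega$ lies in the upper half-plane. By Lemma 1, $\Omega\cup\{0\}$ contains the disc $B=\{|z-i\mu|\le\mu\}$. The chord $P_0P_1$ crosses $B$, so
$$\ell>2\mu\sin\theta_1. \tag{5}$$
The point of the Larmor circle with velocity $e^{i\sigma}$ is $z(\sigma)=i\mu(e^{-i\theta_1}-e^{i\sigma})$. We note two facts.

- For $|\sigma|\le\theta_1$ we have $\operatorname{Im}z(\sigma)\le0$, so this arc lies outside $\Omega$.
- The Larmor circle crosses $\partial B$ at $\sigma=-\theta_1$ and $\sigma=\pi$. So the arc $\pi\le\sigma<2\pi-\theta_1$ lies in $B\setminus\{0\}\subset\Omega$.

By Lemma 1, a circle of radius $\mu$ that crosses $\Gamma$ transversally is nowhere tangent to it. It is thus divided into arcs lying alternately inside and outside $\Omega$. The two facts apply at any exit point. They show that the inside arc before it and the outside arc after it together make up more than half the circle. Hence there is only one exit point, and Lemma 2 applies everywhere. The same facts locate the re-entry point $z(\psi)$:
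$$\theta_1\le\psi<\pi. \tag{6}$$

**The twist.** Fix $P_0$ and let a dot denote $\partial/\partial\theta_0$, so that $\dot\varphi=1$. The components of (3) normal to $v$ and $w$ give $\dot s_1\sin\theta_1=\ell$ and $\dot P_2\wedge w=(\dot P_1-\mu v)\wedge w$. Therefore
$$\begin{aligned}
\dot s_2\sin\theta_2&=\frac{\ell}{\sin\theta_1}\sin\psi-\mu\sin(\psi+\theta_1)\\
&=\Bigl(\frac{\ell}{\sin\theta_1}-2\mu\cos\theta_1\Bigr)\sin\psi+\mu\sin(\psi-\theta_1)>0
\end{aligned}$$
by (5) and (6). Since $\dot u_0=\sin\theta_0>0$, we get $\partial s_2/\partial u_0>0$.

**The remaining assertions.** The exterior derivative of (1) shows that $T$ preserves $ds\wedge du$. A re-entry state determines its Larmor circle, that circle's unique exit point, and the preceding chord. So $T$ is bijective, hence a diffeomorphism. By Lemma 3 it extends by the identity to the boundary.

Choose lifts with $0<s_{j+1}-s_j<L$. By (4), $s_1-s_0$ tends to $0$ as $\theta_0\to0$ and to $L$ as $\theta_0\to\pi$, while $s_2-s_1\to0$ in both limits. By the twist, $(s_0,s_2)$ are therefore coordinates on $0<s_2-s_0<L$. On this connected strip, (1) determines $G$ up to a constant. ∎

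## 4. Proof of Theorem B

Write $\Sigma(x,y)=(x+1,y)$ and $\eta=\cos y\,dx$.

**Proposition 4.** *Let $r\ge4$ and $1<\nu<(r-1)/2$. Let*
$$F(x,y)=(x+a(x)y,\ y)+O(y^2),\qquad a>0,$$
*be a $C^r$ map, defined for small $|y|$, that commutes with $\Sigma$. Suppose that $F^*\eta-\eta=dg$ for $y>0$, with $g\circ\Sigma=g$. Then there is $C_1>0$ such that, for every small $\alpha>0$ with $1/\alpha\in\mathcal D(C_1\sqrt\alpha,\nu)$, some $C^1$ curve $K$ satisfies*
$$K(t+1)=FK(t),\qquad K(t+1/\alpha)=\Sigma K(t)\qquad(t\in\mathbb R). \tag{7}$$
*It is a graph over $x$, and on it $y/\alpha$ lies between two positive constants independent of $\alpha$.*

We will show that one full turn around the annulus, suitably magnified, is close to the linear twist. Passing to such a return map is the standard idea of renormalization. Katok and Krikorian [KK], for example, combine it with the twist theorem near a separatrix.

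*Proof.* **Step 1: the limiting flow.** Write $F=\mathrm{id}+(f_1,f_2)$, with $f_2=b(x)y^2+O(y^3)$. The map $F$ preserves $d\eta=\sin y\,dx\wedge dy$, and comparing terms of order $y^2$ gives $a'+3b=0$.

In the coordinates $(x,Y)$, where $y=\alpha Y$,
$$F=\mathrm{id}+\alpha W_\alpha,\qquad W_\alpha=\bigl(\alpha^{-1}f_1(x,\alpha Y),\ \alpha^{-2}f_2(x,\alpha Y)\bigr).$$
Let $Y$ be bounded. By Taylor's formula, the derivatives of $W_\alpha$ are $O(1)$ up to order $r-2$, $O(\alpha^{-1})$ in order $r-1$, and $O(\alpha^{-2})$ in order $r$. Since $r\ge4$,
$$D^jW_\alpha=O(\alpha^{2-j})\qquad(2\le j\le r).$$
Taylor's formula also gives $W_\alpha=W+O(\alpha)$ in $C^1$, where $W=(aY,-a'Y^2/3)$ is a $C^2$ vector field.

The flow $\Phi_t$ of $W$ conserves $aY^3$. So for $Y>0$ it carries $(0,Y)$ to $(1,Y)$, in a time inversely proportional to $Y$:
$$\Phi_{m/Y}(0,Y)=(1,Y)\qquad\text{for a constant }m>0.$$
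Put $z_0=(0,m)$, and take the basis $e_1=W(z_0)$, $e_2=(0,m)$. The flow preserves $W$, and we may differentiate the last identity at $Y=m$. This gives
$$\Phi_1(z_0)=\Sigma z_0,\qquad D\Phi_1(z_0)e_1=e_1,\qquad D\Phi_1(z_0)e_2=e_1+e_2. \tag{8}$$

**Step 2: one turn.** Let $N=\lfloor1/\alpha\rfloor$ and $H=\Sigma^{-1}F^N$. On a fixed neighbourhood of $z_0$, uniformly for $0\le n\le N$,
$$F^n=\Phi_{n\alpha}+O(\alpha)\ \text{ in }C^1,\qquad D^jF^n=O(\alpha^{2-j})\quad(2\le j\le r). \tag{9}$$
The first estimate is the error bound for Euler's method, applied to $W$ and its variational equation. For the second, use induction on $j$. The chain rule gives
$$D^jF^{n+1}=(I+\alpha DW_\alpha)D^jF^n+\alpha\sum D^lW_\alpha\,(D^{j_1}F^n,\dots,D^{j_l}F^n),$$
a finite sum with $l\ge2$ and $j_1+\dots+j_l=j$. Each $D^{j_i}F^n$ is $O(\alpha^{1-j_i})$ by the estimates already proved. So each summand is $O(\alpha^{2-l}\alpha^{l-j})=O(\alpha^{2-j})$. Gronwall's inequality over at most $1/\alpha$ steps gives (9).

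Now magnify by writing $(x,Y)=z_0+\alpha(Xe_1+Ze_2)$. This multiplies $j$-th derivatives by $O(\alpha^{j-1})$. By Step 1 and (9), in $C^r$ on each bounded set,
$$F=R+O(\alpha),\qquad H(X,Z)=(X+Z+X_0,\ Z+Z_0)+O(\alpha), \tag{10}$$
where $(X_0,Z_0)=H(0,0)$ stays bounded as $\alpha\to0$. Shift the origin of $Z$ to make $X_0=0$.

**Step 3: the quotient by $F$.** Fix a smooth function $\chi$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Define
$$\Psi=(1-\chi(X))\,\mathrm{id}+\chi(X)\,F\circ R^{-1}\qquad(0\le X\le1),$$
and extend it by $\Psi\circ R=F\circ\Psi$. The pieces agree near the seams, and $\Psi=\mathrm{id}+O(\alpha)$ in $C^r$ on each bounded set. In the chart $\Psi$ we have $F=R$ exactly, and (10) still holds. Since $H$ commutes with $F$, it descends to a map of $(\mathbb R/\mathbb Z)\times[-2,2]$ into the cylinder. The area form $d\eta$ descends too, and $H$ preserves it.

The signed area between an essential loop and its $H$-image is therefore independent of the loop. We show that it is zero. We have $H^*\eta-\eta=dg_N$, where $g_N=\sum_{n=0}^{N-1}g\circ F^n$. Join a point $z$ to $Fz$ by a segment $\sigma$, which projects to an essential loop. Join $z$ to $Hz$ by a segment $\tau$. By Stokes' theorem the area is, up to sign,
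$$\int_{\sigma+F\tau-H\sigma-\tau}\eta=\bigl[g(Hz)-g(z)\bigr]-\bigl[g_N(Fz)-g_N(z)\bigr]=0,$$
because the second bracket telescopes to the first.

So every smooth essential simple loop meets its image, and by approximation so does every continuous one. Applied to the loop $Z=0$, this gives $Z_0=O(\alpha)$. Thus $H$ is within $O(\alpha)$ of $(X+Z,Z)$ in $C^r$.

**Step 4: the curve.** Fix a small $d$, and then a large $C_1$. The twist theorem applies with $\delta=C_1\sqrt\alpha$ and $\beta=N-1/\alpha\in(-1,0]$. It gives a curve $K$ with $K(t+1)=FK(t)$ and $HK(t)=K(t+\beta)$.

Regard $K|_{[-2,2]}$ as an arc in the $(x,Y)$-plane, and prolong it to $[-2,N+2]$ by $K(t+1)=FK(t)$. For $|t|\le1$,
$$K(t+1/\alpha)=F^NK(t-\beta)=\Sigma HK(t-\beta)=\Sigma K(t).$$
Hence $K|_{[-1,\,1+1/\alpha]}$ extends to a $C^1$ curve on $\mathbb R$ satisfying (7). By (9), for $0\le t\le1/\alpha$,
$$K(t)=\Phi_{\alpha t}(z_0)+O(\alpha),\qquad \alpha^{-1}K'(t)=W(\Phi_{\alpha t}(z_0))+O(d+\alpha).$$
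So $Y$ stays between two positive constants, and $x$ increases strictly along $K$. ∎

*Proof of Theorem B.* By Lemmas 2 and 3, the map $T$ in the coordinates $x=\lambda s/L$, $y=\zeta$ satisfies the hypotheses of Proposition 4, with $r=k-1$ and $g=\pm G/L$. Take $\alpha=\omega/M$ and $C=C_1/\sqrt M$, and parametrize the curve by $t=\lambda\xi/\omega$.

By (7), $T$ acts as $\xi\mapsto\xi+\lambda\omega$. Also by (7), increasing $\xi$ by $M$ increases $s$ by $L$ and leaves $\zeta$ unchanged. Put $V=s-\xi$ and $U=\zeta-\omega/(2\mu)$. ∎

## 5. Why the Diophantine hypothesis must be restated

This section is not used in the proofs above. Scale $\Omega$ and $\mu$ together so that $M=\sqrt2$. Then $\omega=M/q$ is Diophantine for every integer $q\ge2$. In case 1, the literal statement of [G, Theorem 3] would give, for all large $q$, an essential invariant curve on which
$$T^q(s,u)=(s+L,u). \tag{11}$$
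We show that a generic table has no such curve. This property is unaffected by scaling.

Fix $\mu$. In the Baire space of $C^\infty$ tables with $\rho_{\min}>\mu$, let $\mathcal B_q$ be the set of tables having such a curve. By Lemma 3 these curves stay away from the boundary of the annulus, locally uniformly in the table. By Birkhoff's theorem [H, Chapter I], they are graphs with locally uniform Lipschitz constants. So $\mathcal B_q$ is closed.

Take a table in $\mathcal B_q$. By the twist, points above the curve advance by more than $L$ in $q$ steps, and points below it by less. So every orbit satisfying (11) lies on the curve. By (1), the sum of $G$ over a period is the same for all these orbits.

Choose two of them with different sets of crossing points. Some boundary interval, free of their crossing points, lies under a Larmor arc of one orbit and under no arc of the other. A small outward bump on this interval preserves both orbits. Through the term $\mathcal S$, it changes the sum of $G$ for exactly one of them. The perturbed table is therefore not in $\mathcal B_q$.

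Thus each $\mathcal B_q$ is nowhere dense, and by Baire's theorem a generic table lies in none of them.
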